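\documentclass[10pt,letterpaper]{article}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Determining an Acoustic Cavity and Its Medium from One Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask whether the eigenfrequencies of an acoustic cavity determine its contents when nothing is known about the eigenfunctions. We show that they do after one fixed modification of the cavity, chosen independently of the unknown.

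\noindent First, in dimensions two and three, we construct a cloud of Minnaert bubbles in an arbitrarily small ball of liquid. Once it is inserted, the eigenfrequencies in a prescribed, arbitrarily narrow window determine every smooth cavity together with its density and bulk modulus. No geometric condition is needed.

\noindent Second, we replace the cloud by a generic, arbitrarily small Robin coefficient on the wall. One spectrum then determines every smooth medium with a simple travel time metric, the position and shape of every smooth convex bubble, and the shape of every smooth simply connected drum. For a random coefficient, finitely many eigenvalues give the sound speed with H\"older accuracy.
\end{abstract}

\section{Introduction and statement of the results}

A small gas bubble in a liquid resonates at a wavelength far above its size \cite{Min}, which makes it a useful contrast agent for imaging \cite{DGS}. Diao, Li, Sini and Zhai \cite{DLSZ} recently computed the effect of such a bubble on the spectrum of a bounded cavity. Their bubble has size $\vep$, and its density and bulk modulus are of order $\vep^2$ in three dimensions and $\vep^2|\ln\vep|$ in two. They prove that the eigenfrequencies of the cavity move slightly and that a new one appears near the Minnaert frequency. They propose this as a forward model for bubble-assisted detection.

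The present work concerns the inverse problem behind that model. Let $D\subset\R^d$, $d\ge2$, be a bounded connected domain with $C^\infty$ boundary. It contains a medium with density $\rho$, bulk modulus $k$ and sound speed $c=\sqrt{k/\rho}$. We use units in which the liquid has $\rho=k=1$. The squared eigenfrequencies $\lambda$ are given by
\begin{equation}\label{eq:pde}
\nabla\cdot(\rho^{-1}\nabla u)+\lambda k^{-1}u=0\quad\text{in }D,
\end{equation}
with one of the wall conditions
\begin{align}
u&=0\quad\text{on }\partial D,\label{eq:dir}\\
\rho^{-1}\partial_\nu u+\sigma u&=0\quad\text{on }\partial D.\label{eq:rob}
\end{align}
Here $\nu$ is the outward normal and $\sigma$ is a real function. Eigenvalues are always counted with multiplicity.

In general they determine neither the cavity \cite{GWW} nor the medium: in a symmetric cavity, a medium and its mirror image sound the same. The question for detection is whether one fixed device can remove all such ambiguities. We give two devices that do so. The first is made of bubbles, and the second is a coating of the wall.

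By a \emph{bubble cloud} we mean a sequence of disjoint closed balls $\overline{B(y_i,\vep_i)}$ accumulating at a single point, together with constants $\mu_i>1$. Inserting the cloud means setting $\rho=k=1/\mu_i$ in the $i$th ball. Problem \eqref{eq:pde}--\eqref{eq:dir} is then defined in $L^2(D,k^{-1}dx)$ by the closed form $\int\rho^{-1}|\nabla u|^2$, on those $u\in H^1_0(D)\cap L^2(D,k^{-1}dx)$ for which it is finite. Given an open ball $B_0$, we call $(D,\rho,k)$ \emph{admissible} if $\overline{B_0}\subset D$ and if $\rho,k\in C^\infty(\overline D)$ are positive and equal to $1$ on $B_0$.

\begin{theorem}[A universal bubble cloud]\label{thm:cloud}
Let $d\in\{2,3\}$, let $B_0$ be any ball, and let $I=(\lambda_-,\lambda_+)$ with $0\le\lambda_-<\lambda_+\le\infty$. There is a bubble cloud in $B_0$, depending only on $B_0$ and $I$, such that the following holds for \eqref{eq:pde}--\eqref{eq:dir} once it is inserted. Every admissible triple has discrete spectrum below $\lambda_+$. If two admissible triples have the same eigenvalues in $I$, then
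\[
D_1=D_2,\qquad \rho_1=\rho_2,\qquad k_1=k_2 .
\]
\end{theorem}

\begin{remark}[Nature of the cloud]
The bubbles obey the scaling of \cite{DLSZ}, and they are tuned to frequencies in the window; see \eqref{eq:scaling}. The cloud is infinite and its contrast is unbounded. It is constructed by compactness, so Theorem \ref{thm:cloud} gives no rate. The next two theorems involve only uniformly elliptic problems, and the last one is quantitative.
\end{remark}

To state them, fix $D$ and an integer $s\ge0$. Fix $\chi\in C_c^\infty(B(0,1))$ with $\chi\ge0$ and $\chi=1$ on $B(0,1/2)$. For $\tau\in\{2,4,8,\dots\}$ let $X_\tau$ be a maximal $\tau^{-1}$-separated subset of $\partial D$, and set
\begin{equation}\label{eq:xi}
w_{\tau,x}=\tau^{-s-1}\chi(\tau(\cdot-x))|_{\partial D},\qquad
\xi_\tau=\sum_{x\in X_\tau}\xi_{\tau,x}w_{\tau,x},\qquad \xi=\sum_\tau\xi_\tau ,
\end{equation}
where the $\xi_{\tau,x}$ are independent and uniform on $\{0,1\}$. Since $\|\xi_\tau\|_{C^s}\le C/\tau$, the series converges in $C^s(\partial D)$.

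Two problems are \emph{asymptotically isospectral} if $\lambda_j^{(1)}-\lambda_j^{(2)}=O(j^{-N})$ for every $N$. Strict convexity of $D$ means that its principal curvatures are positive. A smooth medium is \emph{simple} if, for the travel time metric $c^{-2}dx^2$, the wall is strictly convex, there are no conjugate points, and any two points are joined by a unique geodesic.

\begin{theorem}[A generic wall]\label{thm:wall}
Let $d\ge2$. There is a residual set $\mathcal G\subset C^s(\partial D)$, containing $\sigma_0+\xi$ almost surely for every $\sigma_0\in C^s(\partial D)$, such that for each $\sigma\in\mathcal G$ the following statements hold under the wall condition \eqref{eq:rob}.
\begin{enumerate}[(a)]
\item Let $D$ be strictly convex. Two asymptotically isospectral smooth media, both equal to the liquid near the wall, have the same travel times between boundary points. If one of them is simple, then $\rho_1=\rho_2$ and $k_1=k_2$.
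\item For $i=1,2$ let the liquid contain a smooth inclusion $\Omega_i\Subset D$, with $\rho_i,k_i$ smooth and positive and $c_i<1$ on $\overline{\Omega_i}$. If the two problems are asymptotically isospectral, then $\Omega_1$ and $\Omega_2$ have the same convex hull. In particular, the spectrum determines the position and shape of a convex bubble.
\item If $q_1,q_2\in C^\infty(\overline D)$ are real and $-\Delta+q_1$, $-\Delta+q_2$ are asymptotically isospectral, then $q_1=q_2$.
\item Let $D$ be the unit disk. Let $D_1,D_2$ be smooth bounded simply connected plane domains, and transport $\sigma$ to $\partial D_i$ by any constant speed parametrization. If the two Robin Laplacians are asymptotically isospectral, then $D_1$ and $D_2$ are congruent.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finitely many eigenvalues]\label{thm:stab}
Let $D$ be strictly convex, $D_0\Subset D$ and $\sigma_0\in C^s(\partial D)$. Let $(\rho_*,k_*)$ be a simple medium equal to the liquid outside $D_0$. There are $\delta_*,\kappa>0$ and $K\in\mathbb N$ such that, for almost every $\sigma=\sigma_0+\xi$ and every $R$, there is a constant $C$ for which
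\[
\|c_1-c_2\|_{L^2(D)}\le C\Big(\max_{j\le N}|\lambda_j^{(1)}-\lambda_j^{(2)}|+N^{-2/d}\Big)^{\kappa},\qquad N\ge1 .
\]
This holds for all smooth media $(\rho_i,k_i)$ that equal the liquid outside $D_0$, lie within $\delta_*$ of $(\rho_*,k_*)$ in $C^4$, and have $C^K$ norm at most $R$.
\end{theorem}

\begin{remark}[Order of the quantifiers]
Only the known coefficient $\sigma$ is generic. It is chosen once, it may be as small as we wish in $C^s$, and there is no exceptional set of unknown media. The mirror example shows that some $\sigma$ must be excluded. The proof uses that $\sigma$ is rougher than the unknown. It says nothing about constant $\sigma$, and statement (d) does not settle Kac's question \cite{Kac} for smooth drums with the Dirichlet condition.
\end{remark}

These results relate to two lines of work. The first is Borg--Levinson theory. On an interval, a potential is determined by two spectra \cite{Borg}, or by one if it is known on half of the interval \cite{HL}. The classical extensions to higher dimensions add boundary values of the eigenfunctions to the data \cite{NSU,BK,KKL}, and recent results with incomplete data still use eigenfunctions \cite{CMS,FK}. The closest result is due to Kurylev, Lassas and Weder \cite{KLW}. They recover a manifold and a potential from eigenvalues alone, but use infinitely many spectra, obtained by varying the Robin coefficient; see also \cite{HKLO}. Theorem \ref{thm:cloud} is a multidimensional counterpart of \cite{HL} in which the known region is arbitrarily small. Theorem \ref{thm:wall} reduces the family of spectra in \cite{KLW} to one, for the media listed.

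The second line is spectral determination through trace formulas. It has succeeded for special classes, such as analytic domains with a symmetry \cite{Z} and nearly circular ellipses \cite{HZ}. In exchange for choosing the cloud or the wall, we need neither analyticity nor symmetry, and we do not analyze periodic orbits.

The proof of Theorem \ref{thm:cloud} uses the fact that a bubble acts as a point interaction at its Minnaert frequency and is almost invisible at other frequencies; compare \cite{MPS}. A tuned pair of bubbles therefore changes the eigenvalue counting function by an integer that depends on the Green function at their centers. Many such tests fit into one cloud, and the boundary control method finishes the proof. In the time domain, the idea of packing infinitely many experiments into one appears in \cite{HLO}.

For Theorem \ref{thm:wall}, we consider the joint contribution of two bumps of $\sigma$ to the wave trace. It starts at twice the travel time between them, as for the relative trace of two obstacles \cite{FS}. From this we show that the difference of the traces of two media comes close to a given function only with very small probability. This probability is small enough for a union bound over a net of all smooth media. The last step is in the spirit of prevalent embedding theorems \cite{HK}.

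Section \ref{sec:not} fixes notation and proves two Green function estimates. Theorems \ref{thm:cloud}, \ref{thm:wall} and \ref{thm:stab} are proved in Sections \ref{sec:cloud}, \ref{sec:wall} and \ref{sec:stab}.

\section{Notation and Green function estimates}\label{sec:not}

From now on a \emph{medium} is a triple $\fm=(A,b,q)$ of real bounded measurable coefficients, where the symmetric matrix $A$ and the function $b$ are uniformly positive. Together with $\sigma\in C(\partial D)$ it defines a self-adjoint operator $H$ in $L^2(D,b\,dx)$ through the form
\[
\int_D(A\nabla u\cdot\nabla u+qbu^2)\,dx+\int_{\partial D}\sigma u^2\,dS,\qquad u\in H^1(D).
\]
The acoustic case is $(\rho^{-1}\mathbb I,k^{-1},0)$. We write $\mathcal L=b^{-1}\nabla\cdot A\nabla$ and $g=bA^{-1}$. The travel time is
\[
T(x,y)=\sup\{\psi(x)-\psi(y):\ \psi\text{ Lipschitz},\ A\nabla\psi\cdot\nabla\psi\le b\text{ a.e.}\}.
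\]
It is comparable to $|x-y|$, and for smooth media it is the length distance of $g$ in $\overline D$. A medium is \emph{piecewise smooth} if it is smooth up to the boundary on both sides of an interface $\partial\Omega$, where $\Omega\Subset D$ is smooth and possibly empty.

Pulling a medium back by a diffeomorphism gives another medium. Two $C^1$-close smooth compact hypersurfaces are related by a diffeomorphism supported near them. By separability, there are therefore only countably many interfaces up to diffeomorphisms that fix a neighborhood of $\partial D$. Likewise, there are only countably many cavities containing $\overline{B_0}$ up to diffeomorphisms that fix $B_0$. The index $\ind\ft$ of a quadratic form is the largest dimension of a subspace on which it is negative definite.

The rest of this section is used only in Sections \ref{sec:wall} and \ref{sec:stab}. Fix $S\in\mathbb N$ and put $\Sigma=\{\sigma\in C^s(\partial D):\|\sigma\|_\infty\le S\}$. Let $\mathcal M_n$ be the class of media with
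\[
n^{-1}\le A,b\le n,\qquad |q|\le n,\qquad H\ge n^{-1}\ \text{ for all }\sigma\in\Sigma .
\]
Any two media belong to some $\mathcal M_n$ after the same constant is added to both potentials. This shifts both spectra equally, and we do it without further mention. Unless stated otherwise, constants depend only on $D,s,S,n$. By the min--max principle, $C^{-1}j^{2/d}\le\lambda_j\le Cj^{2/d}$.

Let $p_t^\sigma(x,y)\ge0$ be the heat kernel with respect to $b\,dx$. For $\sigma=0$ it is continuous up to the boundary and satisfies two-sided Gaussian bounds for $t\le1$ \cite{GS}. In the Duhamel formula
\begin{equation}\label{eq:duh}
p_t^{\sigma+w}(x,y)=p_t^\sigma(x,y)-\int_0^t\!\!\int_{\partial D}p_r^\sigma(x,z)w(z)p^{\sigma+w}_{t-r}(z,y)\,dS(z)\,dr,
\end{equation}
each iteration gains a factor $C\|w\|_\infty\sqrt t$ in front of the same Gaussian. Hence $p^\sigma_t$ is continuous and depends smoothly on $\sigma$. For $\sigma\in\Sigma$ and $t\le C^{-1}$ we obtain
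\begin{equation}\label{eq:gauss}
p_t^\sigma(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\qquad p_t^\sigma(x,y)\ge C^{-1}t^{-d/2}\ \text{ if }|x-y|^2\le t .
\end{equation}
In particular, the normalized eigenfunctions are continuous on $\overline D$ and satisfy $|\phi_j|\le C\lambda_j^{d/4}$. We denote the kernel of $(H+\zeta^2)^{-1}$ by $G(x,y;\zeta)$. For real $\zeta$ it equals $\int_0^\infty e^{-t\zeta^2}p^\sigma_t(x,y)\,dt\ge0$.

\begin{lemma}\label{lem:up}
Let $\fm\in\mathcal M_n$ and $\sigma\in\Sigma$. For $x,y\in\overline D$ with $|x-y|\ge1/n$ and for $\operatorname{Re}\zeta\ge1/2$, the kernel $G$ is continuous, holomorphic in $\zeta$, and satisfies
\[
|G(x,y;\zeta)|\le C|\zeta|^{2d+2}e^{-T(x,y)\operatorname{Re}\zeta}.
\]
\end{lemma}

\begin{proof}
We have $(H+\zeta^2)^{-1}=\zeta^{-1}\int_0^\infty e^{-\zeta t}\cos(t\sqrt H)\,dt$. By finite speed of propagation, which follows from the Davies--Gaffney estimate \cite{Sik}, the kernel of $\cos(t\sqrt H)$ vanishes where $T>|t|$. Put $T=T(x,y)$ and $h=\min(T/3,1/|\zeta|)$. Let $\psi(t)$ increase from $0$ to $1$ on $[T-2h,T-h]$, with $|\psi^{(l)}|\le C_lh^{-l}$. Then, near $(x,y)$,
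\[
G=\zeta^{-1}\sum_j\phi_j\otimes\phi_j\int_0^\infty\psi(t)e^{-\zeta t}\cos(t\sqrt{\lambda_j})\,dt .
\]
After $2d+2$ integrations by parts, the integral is bounded by $C|\zeta|^{2d+2}\lambda_j^{-d-1}e^{-T\operatorname{Re}\zeta}$. Since $\sum_j\lambda_j^{-d/2-1}\le C$, the series converges uniformly and the lemma follows.
\end{proof}

A \emph{chord} of a piecewise smooth medium is a geodesic segment of $g$ with the following properties. It joins two points $x_0\neq y_0$ of $\partial D$, is transversal to $\partial D$ there, and otherwise lies in $D$. It avoids the interface and has no self-intersections or conjugate points. Boundary points $x,y$ near $x_0,y_0$ are then joined by a nearby chord, whose length $L(x,y)$ is smooth.

\begin{lemma}\label{lem:low}
Given a chord of $\fm\in\mathcal M_n$, there is $n'$ such that
\[
G(x,y;\tau)\ge\tau^{-n'}e^{-\tau L(x,y)}
\]
for all $\tau\ge n'$, all $\sigma\in\Sigma$ and all boundary points $x,y$ near $x_0,y_0$. For smooth media, $n'$ and the neighborhood are uniform under $C^4$-small changes of the coefficients.
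\end{lemma}

\begin{proof}
Constants may depend on the chord. Let $(r,\theta)$ be geodesic polar coordinates at $x$, with the chord at $\theta=0$. For small $\epsilon>0$ they are valid in the cone $0<r\le3L/4$, $|\theta|\le\epsilon$, and this cone lies in $D$ away from the interface. On the set $\mathcal O=\{r>1/\tau,\ \eta>0\}$ consider
\[
v=\varphi(r)\eta^2,\qquad \varphi=r^{-a}e^{-\tau r},\qquad \eta=\epsilon^2\Big(1-\frac{4r}{3L}\Big)-|\theta|^2 .
\]
We have $r^2|\mathcal L\eta|\le C$, and $r^2|\nabla\eta|_g^2\ge C^{-1}$ where $\eta\le\epsilon^2/2$. Therefore
\[
\mathcal L(\eta^2)=2|\nabla\eta|_g^2+2\eta\mathcal L\eta\ge-Cr^{-2}\eta^2 .
\]
Put $\psi=\tau+a/r=-\varphi'/\varphi$. Then $\varphi''/\varphi\ge\psi^2\ge\tau^2+a\psi/r$. Moreover $|\mathcal Lr|\le C/r$ and $\varphi'\partial_r(\eta^2)\ge0$. It follows that
\[
(\mathcal L-q-\tau^2)v\ge\big((a-C)\psi/r-Cr^{-2}\big)v\ge0
\]
for a large $a$ independent of $\tau$. By \eqref{eq:gauss}, $G(x,\cdot\,;\tau)\ge C^{-1}$ on $r=1/\tau$ when $\tau$ is large. The maximum principle gives $G(x,\cdot\,;\tau)\ge C^{-1}\tau^{-a}v$ in $\mathcal O$. Thus $G(x,z;\tau)\ge C^{-1}\tau^{-a}e^{-\tau L/2}$ for $z$ within $1/\tau$ of the midpoint of the chord. The same holds with $y$ in place of $x$. By the resolvent identity and positivity,
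\[
G(x,y;\tau)\ge\int_DG(x,z;\tau+1)G(z,y;\tau+1)\,b\,dz\ge C^{-1}\tau^{-2a-d}e^{-\tau L}.
\]
All the bounds used are stable under $C^4$-small changes of the coefficients.
\end{proof}

\section{Proof of Theorem \ref{thm:cloud}}\label{sec:cloud}

Let $B$ be the ball concentric with $B_0$ and of half its radius. All bubbles will lie in $B$. In this section $q=0$ and the wall carries the Dirichlet condition.

\subsection{Reduction to compact families}

Let $\Lambda^{\rm ext}(\lambda)$ be the Dirichlet-to-Neumann map on $\partial B$ of the problem in $D\setminus\overline B$. It is meromorphic in $\lambda$ and does not depend on the bubbles.

\begin{lemma}\label{lem:bc}
Two admissible triples with the same function $\Lambda^{\rm ext}$ coincide.
\end{lemma}

\begin{proof}
We use the following theorem \cite[Section 4.4]{KKL}. Consider a Dirichlet Schr\"odinger operator with smooth coefficients on a compact connected Riemannian manifold with boundary. Its eigenvalues, together with the normal derivatives of an orthonormal eigenbasis on a nonempty open part of the boundary, determine the manifold and the potential up to an isometry fixing that part.

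Write $k^{-1}dx=\vartheta^2\,d\mathrm{vol}_g$. Multiplication by $\vartheta$ transforms our operator on $\overline D\setminus B$ into $-\Delta_g+\vartheta^{-1}\Delta_g\vartheta$, and $\vartheta=1$ near $\partial B$. By unique continuation, no eigenfunction has vanishing normal derivative on $\partial B$. The poles and residues of $\Lambda^{\rm ext}$ therefore give the required data, up to the choice of a basis in each eigenspace. The resulting isometry fixes $\partial B$, so it is the identity near $\partial B$. It is a conformal map of Euclidean domains, hence real analytic, hence the identity everywhere. Thus $D_1=D_2$ and $c_1=c_2$. Finally, $\vartheta_1$ and $\vartheta_2$ solve the same elliptic equation and agree near $\partial B$, so they are equal.
\end{proof}

We pull each admissible triple back to one of countably many reference cavities, by a diffeomorphism fixing $B_0$. On these cavities we consider all Lipschitz media $(A,b,0)$ that equal the liquid on $B_0$. We call two of them \emph{distinct} if their functions $\Lambda^{\rm ext}$ differ.

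Fix two reference cavities, and fix bounds for the ellipticity and the Lipschitz norms. The corresponding pairs of media form a compact metric space in the uniform norm. Distinct pairs form an open subset of it, because they already differ at some $\lambda<0$. Hence there is an increasing sequence of nonempty compact families $\mathcal P_1\subset\mathcal P_2\subset\cdots$, each involving finitely many reference cavities, whose union is the set of all distinct pairs.

\subsection{Tests and their realization by bubbles}

Suppose that finitely many bubbles have been inserted. Let $\mu$ equal $\mu_i$ in the $i$th bubble and $1$ elsewhere. The number of eigenvalues below $\lambda$ is
\[
\mathcal N(\lambda)=\ind\ft_\lambda,\qquad \ft_\lambda[u]=\int_D\mu\,(A\nabla u\cdot\nabla u-\lambda bu^2)\,dx .
\]
For $\lambda>0$ let $J,Y$ be the radial solutions of the Helmholtz equation given by
\[
J(r)=\frac{\sin\sqrt\lambda r}{\sqrt\lambda r},\quad Y(r)=\frac{\cos\sqrt\lambda r}{4\pi r}\quad(d=3),\qquad
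J(r)=J_0(\sqrt\lambda r),\quad Y(r)=-\tfrac14Y_0(\sqrt\lambda r)\quad(d=2).
\]
They satisfy
\begin{equation}\label{eq:wr}
|\partial B(0,r)|\,(J'Y-JY')(r)=1 .
\end{equation}
Let $O\subset B$ be a ball free of bubbles, and suppose that $\lambda$ is not an eigenvalue. On $O\times O$ the Green function of $\ft_\lambda$ has the form $\Gamma(x,y)=Y(|x-y|)+\Gamma^{\rm reg}(x,y)$, where $\Gamma^{\rm reg}$ solves the Helmholtz equation in each variable. For $x\ne y$ in $O$ put
\[
\mathbf G=\begin{pmatrix}\Gamma^{\rm reg}(x,x)&\Gamma(x,y)\\ \Gamma(x,y)&\Gamma^{\rm reg}(y,y)\end{pmatrix}.
\]
A \emph{test} is a quadruple $(\lambda,x,y,\alpha)$ with $\alpha\in\R$. It is \emph{valid} for a medium if $\lambda$ is not an eigenvalue and $\alpha\mathbb I-\mathbf G$ is invertible. Its \emph{outcome} is then
\[
\mathcal N(\lambda)+\ind(\alpha\mathbb I-\mathbf G).
\]
Validity is an open condition, and the outcome is locally constant, jointly in the test and the medium.

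\begin{lemma}\label{lem:test}
Let two distinct media contain the same finite set of bubbles. Let $O$ be as above, let $I'\subset(0,\infty)$ be an open interval, and let $e\in\mathbb Z$. There is a test with $\lambda\in I'$ and $x,y\in O$, valid for both media, such that the first outcome minus the second is not $e$.
\end{lemma}

\begin{proof}
Suppose that $\mathbf G_1$ and $\mathbf G_2$ have the same eigenvalues for all $x\neq y$ in $O$ and all $\lambda\in I'$ outside the two spectra. Taking traces and letting $y\to x$ gives $\Gamma_1^{\rm reg}(x,x)=\Gamma_2^{\rm reg}(x,x)$. Taking determinants then gives $\Gamma_1^2=\Gamma_2^2$. Both kernels are positive near the diagonal, so they agree there. The complement of the bubbles in $B_0$ is connected, so by analyticity they agree on $\partial B\times\partial B$.

Outside a discrete set of $\lambda$, the single layer operator on $\partial B$ with kernel $\Gamma_i$ is the inverse of $\Lambda^{\rm int}+\Lambda_i^{\rm ext}$. Here $\Lambda^{\rm int}$ is the Dirichlet-to-Neumann map of $B$, which is common to both media. Hence $\Lambda_1^{\rm ext}=\Lambda_2^{\rm ext}$, a contradiction.

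So we may choose $\lambda,x,y$ for which the eigenvalues of $\mathbf G_1$ and $\mathbf G_2$ differ. Then $\ind(\alpha\mathbb I-\mathbf G_1)-\ind(\alpha\mathbb I-\mathbf G_2)$ is nonzero on some interval of $\alpha$ and is zero for large $\alpha$. The difference of the outcomes thus takes at least two values.
\end{proof}

We next study one bubble $B(y,\vep)$, with constant $\mu$, inside a fixed ball of liquid $P=B(y,r)$. We assume $r\le1$ and consider only $\lambda>0$ with $\lambda r^2\le1/2$, so that $J>0$ on $[0,r]$. For $f\in H^{1/2}(\partial P)$ let $h_\vep$ and $h$ be the solutions in $P$ with trace $f$, with and without the bubble. Let $\Lambda_{P,\vep}[f]$ and $\Lambda_{P,0}[f]$ be the values on these solutions of the respective forms $\ft_\lambda$, restricted to $P$. Let $\ell_P(f)$ be the mean of $f$ divided by $J(r)$, so that $\ell_P(f)=h(y)$. We write $\|\cdot\|_\mu$ for the $H^1(P)$ norm with weight $\mu$.

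\begin{lemma}\label{lem:bubble}
Fix $\lambda_0$ and $\alpha$ such that $\beta:=\alpha+Y(r)/J(r)>0$ at $\lambda=\lambda_0$. One can choose $\mu=\mu(\vep)$ so that, for each fixed $\lambda$ and all small $\vep$, the solution $h_\vep$ exists and is unique, and the following hold. Convergence is in the norm of forms on $H^{1/2}(\partial P)$ as $\vep\to0$.
\begin{enumerate}[(a)]
\item If $\lambda=\lambda_0$, then $\Lambda_{P,\vep}-\Lambda_{P,0}\to-\beta^{-1}\ell_P^2$.
\item If $\lambda\ne\lambda_0$, then $\Lambda_{P,\vep}-\Lambda_{P,0}\to0$ and $\|h_\vep\|_\mu\le3\|h\|_{H^1(P)}$.
\item If $\lambda<\lambda_0$, then $\ft_\lambda$ is positive definite on $H_0^1(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Radial functions decouple from functions with zero spherical means. The latter satisfy $\int u^2\le r^2\int|\nabla u|^2$ on every sphere about $y$ in $P$. On them, therefore, $\ft_\lambda[u]\ge\frac14\|u\|_\mu^2$, and the bubble increases the form. So $\Lambda_{P,\vep}[f]$ is a minimum, and it is at least $\Lambda_{P,0}[f]$. Since $h(y)=0$, cutting off $h$ between the radii $\vep$ and $2\vep$ gives $\Lambda_{P,\vep}[f]\le\Lambda_{P,0}[f]+O(\vep^d)\|f\|^2$. This proves all assertions for the nonradial part.

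By \eqref{eq:wr} and the transmission conditions, the radial solution equal to $J$ in the bubble is a positive multiple of $\alpha_\vep J+Y$ outside it, where
\[
\alpha_\vep(\lambda)=\frac1{(\mu-1)\,|\partial B(0,\vep)|\,J(\vep)\,|J'(\vep)|}-\frac{Y(\vep)}{J(\vep)} .
\]
Choose $\mu$ so that $\alpha_\vep(\lambda_0)=\alpha$. Since $J'(\vep)\sim-\lambda\vep/d$, this gives
\begin{equation}\label{eq:scaling}
\mu^{-1}\sim\tfrac13\lambda_0\vep^2\quad(d=3),\qquad \mu^{-1}\sim\tfrac12\lambda_0\vep^2|\ln\vep|\quad(d=2).
\end{equation}
This is the scaling of \cite{DLSZ} with Minnaert frequency $\sqrt{\lambda_0}$. For $\lambda\ne\lambda_0$ we obtain
\[
\alpha_\vep(\lambda)=(\lambda_0/\lambda-1+o(1))\,Y(\vep)\to\pm\infty .
\]
By \eqref{eq:wr}, the radial part of $\Lambda_{P,\vep}-\Lambda_{P,0}$ is $-\ell_P^2/(\alpha_\vep+Y(r)/J(r))$. The denominator is nonzero, which gives unique solvability, and both limits follow.

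For $\lambda\neq\lambda_0$, consider the solution equal to $J+Y/\alpha_\vep$ outside the bubble. The squared $H^1$ norm of $Y/\alpha_\vep$ there is $O(1/Y(\vep))$. Inside the bubble the solution is a bounded multiple of $J$, and $\mu\vep^d\to0$. This proves the norm bound. For $\lambda<\lambda_0$ this solution is positive on $\overline P$, which proves (c).
\end{proof}

We can now build the cloud.

\begin{proof}[Proof of Theorem \ref{thm:cloud}]
Choose disjoint balls $O_l\Subset B$ shrinking to a point of $B$. Choose bounded open intervals $I_1<I_2<\cdots$ in $I$ that tend to $\lambda_+$. At stage $l$ we place finitely many bubbles in $O_l$, and we denote the resulting form by $\ft^l_\lambda$.

\medskip\noindent\textbf{Step 1: Choice of the tests.}
Suppose that the stages before $l$ are complete. By Lemma \ref{lem:test} and compactness, there are finitely many tests $(\lambda_a,x_a,y_a,\alpha_a)$, with $\lambda_a\in I_l$ and $x_a,y_a\in O_l$, and compact sets $\mathcal P_{l,a}\subset\mathcal P_l$ with two properties. Test $a$ is valid on $\mathcal P_{l,a}$. For each integer $|e|\le l$, each pair in $\mathcal P_l$ lies in some $\mathcal P_{l,a}$ on which the difference of the outcomes of test $a$ is not $e$.

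After a small perturbation, the numbers $\lambda_a$ are different from each other, and so are all the points. Surround the points by disjoint closed balls $P\subset O_l$ of a common radius $r\le1$. Take $r$ so small that $r^2\sup I_l\le1/2$ and that the numbers $\beta_a$ of Lemma \ref{lem:bubble} are positive. At $x_a$ and at $y_a$ insert the bubble of radius $\vep$ which that lemma associates with $(\lambda_a,\alpha_a)$.

\medskip\noindent\textbf{Step 2: The counting function records the outcomes.}
Put $\fe^l_\lambda=\sum_P(\Lambda_{P,\vep}-\Lambda_{P,0})$, regarded through traces as a form on $H^1(B)$. Split $H_0^1(D)$ into $\bigoplus_PH_0^1(P)$ and the functions that solve the equation in each $P$. This splitting is orthogonal for the form. It is available both with and without the new bubbles, and without them the form is positive on each $H^1_0(P)$. Hence
\begin{equation}\label{eq:index}
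\ind\ft^l_\lambda=\sum_P\ind\big(\ft^l_\lambda|_{H_0^1(P)}\big)+\ind(\ft_\lambda^{l-1}+\fe^l_\lambda),
\end{equation}
and $\ft^l_\lambda$ is nondegenerate if $\ft_\lambda^{l-1}+\fe^l_\lambda$ is. The sum over $P$ does not depend on the medium.

Let $\lambda=\lambda_a$, and let $\ell:H^1_0(D)\to\R^2$ consist of the functionals $\ell_P$ at $x_a$ and $y_a$. By Lemma \ref{lem:bubble}, $\fe^l_\lambda\to-\beta_a^{-1}|\ell|^2$ in norm as $\vep\to0$. The mean value property gives
\[
\ell(\ft_\lambda^{l-1})^{-1}\ell^*=\mathbf G+\frac{Y(r)}{J(r)}\mathbb I .
\]
Consider the form $\ft^{l-1}_\lambda[u]+2z\cdot\ell u+\beta_a|z|^2$ on $H^1_0(D)\oplus\R^2$. Comparing its two Schur complements shows that $\ft_\lambda^{l-1}-\beta_a^{-1}|\ell|^2$ is nondegenerate and that its index is the outcome of test $a$. So for small $\vep$, uniformly on $\mathcal P_{l,a}$, the forms $\ft^l_{\lambda_a}$ of the two media are nondegenerate, and $\mathcal N_1(\lambda_a)-\mathcal N_2(\lambda_a)$ is the difference of the outcomes.

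Once $\vep$ is fixed, compactness gives $\delta_l\in(0,1/2)$ such that none of these forms changes its index under a perturbation of norm at most $\delta_l$ on $H_0^1(D)$. We fix $\vep$ so small that, in addition, at each value $\lambda$ tested in an earlier stage, the norm bound in Lemma \ref{lem:bubble}(b) and statement (c) hold for the new bubbles, and
\begin{equation}\label{eq:small}
|\fe^l_\lambda[u]|\le2^{-l}\min(\delta_1,\dots,\delta_{l-1})\|u\|^2_{H^1(B)} .
\end{equation}
This completes stage $l$.

\medskip\noindent\textbf{Step 3: The infinite cloud.}
Let $\ft^\infty_\lambda$ be the form with all bubbles inserted, and let $\lambda$ be tested at stage $l$. In each ball $P$ of a later stage, any $u$ with trace $f$ satisfies
\[
\|h_\vep\|_\mu\le3\|h\|_{H^1(P)}\le C_\lambda\|u\|_{H^1(P)} .
\]
The constant is independent of $P$, because $\lambda r^2\le 1/2$. We may therefore perform the splitting of Step 2 in all these balls at once, both in $H^1_0(D)$ and in the domain of $\ft^\infty_\lambda$. By Lemma \ref{lem:bubble}(c), the sum over $P$ in \eqref{eq:index} now vanishes, so
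\[
\ind\ft_\lambda^\infty=\ind\Big(\ft^l_\lambda+\sum_{j>l}\fe^j_\lambda\Big).
\]
By \eqref{eq:small}, the sum is bounded by $\delta_l\|u\|^2_{H^1(B)}$. Since $\delta_l<1/2$, the form on the right satisfies G\aa rding's inequality for every medium, so its index is finite. The tested values tend to $\lambda_+$, and hence the spectrum below $\lambda_+$ is discrete. By the choice of $\delta_l$, the difference $\mathcal N_1(\lambda_a)-\mathcal N_2(\lambda_a)$ for the infinite cloud is still the difference of the outcomes on $\mathcal P_{l,a}$.

Suppose now that two admissible triples have the same eigenvalues in $I$. Then $\mathcal N_1-\mathcal N_2$ equals a constant $e$ on $I$. If the pair were distinct, it would lie in $\mathcal P_l$ for some $l\ge|e|$, and one of the tests of stage $l$ would give a contradiction. So $\Lambda^{\rm ext}_1=\Lambda^{\rm ext}_2$, and Lemma \ref{lem:bc} completes the proof.
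\end{proof}

\section{Proof of Theorem \ref{thm:wall}}\label{sec:wall}

We construct $\mathcal G$ in Sections \ref{sec:trace} and \ref{sec:G}, and prove the four statements in Sections \ref{sec:abc} and \ref{sec:d}.

\subsection{The wave trace of two bumps}\label{sec:trace}

Put $m=d+2$. Let $E(\cdot,\lambda)$ be the $m$-fold convolution of $\lambda^{-1/2}\sin(t\sqrt\lambda)$ on $t\ge0$. Its Laplace transform is $(\lambda+\zeta^2)^{-m}$. Writing the convolution as an integral over the unit simplex gives
\begin{equation}\label{eq:E}
|\partial_t^l\partial_\lambda^iE(t,\lambda)|\le C_l(1+t)^m\lambda^{(l-i-m)/2},\qquad i\in\{0,1\},\ \lambda\ge1/n .
\end{equation}
For $\fm\in\mathcal M_n$ and $\sigma\in\Sigma$ we define the smoothed wave trace
\[
f_\sigma(t)=\sum_jE(t,\lambda_j),\qquad |f_\sigma(t)|\le C(1+t)^m .
\]
Fix $t_n$ larger than $2\sup T+1$ for all media in $\mathcal M_n$, and let $\|\cdot\|$ be the supremum norm on $[0,t_n]$. For two media we write $F_\sigma=f^{(1)}_\sigma-f^{(2)}_\sigma$. We use two consequences of \eqref{eq:E}.
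\begin{enumerate}[(F1)]
\item If the coefficients and $\sigma$ change by at most $\delta$ in $L^\infty$, within $\mathcal M_n\times\Sigma$, then $f_\sigma$ changes by at most $C\delta$ in norm. Indeed, $\lambda_j$ changes by at most $C\delta\lambda_j$ by min--max, and $\sum_j\lambda_j^{(1-m)/2}\le C$.
\item If the two media are asymptotically isospectral, then $F_\sigma\in C^\infty[0,t_n]$.
\end{enumerate}

\begin{lemma}\label{lem:mixed}
Let $w,w'\ge0$ have supports at distance at least $1/n$, and let $T_0$ be the travel time between these supports. Suppose that $\sigma+\theta w+\theta'w'\in\Sigma$ for $\theta,\theta'\in[0,1]$. Put
\begin{align*}
h&=f_{\sigma+w+w'}-f_{\sigma+w}-f_{\sigma+w'}+f_\sigma,\\
\mathcal B(\zeta)&=\int_{[0,1]^2}\int_{(\partial D)^2}w(x)w'(y)\,G_{\sigma+\theta w+\theta'w'}(x,y;\zeta)^2\,dS(x)\,dS(y)\,d\theta\,d\theta' .
\end{align*}
Then $h=0$ on $[0,2T_0]$, and the Laplace transform $\widehat h$ satisfies
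\begin{equation}\label{eq:B}
\mathcal B(\tau)=\int_\tau^\infty2\zeta(\zeta^2-\tau^2)^{m-1}\,\widehat h(\zeta)\,d\zeta,\qquad\tau\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(t)$ and $p_t$ be the heat trace and the heat kernel for $\sigma+\theta w+\theta'w'$. By \eqref{eq:duh} and the semigroup property,
\begin{equation}\label{eq:Z}
\partial_\theta Z=-t\int_{\partial D}w(x)p_t(x,x)\,dS,\qquad
\partial_{\theta'}\partial_\theta Z=t\int_{(\partial D)^2}w(x)w'(y)\int_0^tp_r(x,y)p_{t-r}(x,y)\,dr\,dS\,dS .
\end{equation}
Let $W(t)\ge0$ be the integral of $\partial_{\theta'}\partial_\theta Z$ over $[0,1]^2$. It is the mixed difference of the four heat traces. For real $\zeta\ge1$ we therefore have
\[
\mathcal B(\zeta)=\int_0^\infty t^{-1}e^{-t\zeta^2}W(t)\,dt,\qquad
\widehat h(\zeta)=\frac1{(m-1)!}\int_0^\infty t^{m-1}e^{-t\zeta^2}W(t)\,dt .
\]
Fubini's theorem gives \eqref{eq:B}. We also obtain $(m-1)!\,\widehat h=(-\frac1{2\zeta}\partial_\zeta)^m\mathcal B$, and this extends analytically to $\operatorname{Re}\zeta\ge1$. There Lemma \ref{lem:up} and Cauchy's estimates give $|\widehat h(\zeta)|\le C|\zeta|^{C}e^{-2T_0\operatorname{Re}\zeta}$. By the Paley--Wiener theorem, $h$ vanishes on $[0,2T_0]$.
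\end{proof}

\subsection{Construction of the set $\mathcal G$}\label{sec:G}

From now on $\tau$ is dyadic and $M=\lfloor\tau^{1/10}\rfloor$. An ordered pair of media in $\mathcal M_n$ is \emph{$(n,\tau)$-visible} if there are points $x_1,\dots,x_M,y_1,\dots,y_M\in X_\tau$, with $|x_\alpha-y_\beta|\ge2/n$ for all $\alpha,\beta$, such that:
\begin{enumerate}[(V1)]
\item any two of the $M^2$ numbers $T_1(x_\alpha,y_\beta)$ differ by at least $\tau^{-1/2}/2$;
\item for all $\alpha,\beta$, all $x,y\in\partial D$ within $1/\tau$ of $x_\alpha,y_\beta$ respectively, and all $\sigma\in\Sigma$,
\[
T_2(x,y)\ge T_1(x,y),\qquad G_1(x,y;\tau)-G_2(x,y;\tau)\ge\tau^{-n}e^{-\tau T_1(x,y)} .
\]
\end{enumerate}
This property is preserved when $n$ increases. The next lemma is the main step.

\begin{lemma}\label{lem:anti}
Let $p=2(s+d+n)+m+1$ and $\tau\ge C$. Suppose that $\sigma_*+\xi_\tau\in\Sigma$ for all values of $\xi_\tau$. Then every $(n,\tau)$-visible pair and every $\varphi\in C[0,t_n]$ satisfy
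\[
\mathbb P\big(\|F_{\sigma_*+\xi_\tau}-\varphi\|\le\tau^{-p}\big)\le2^{1-M/2}.
\]
\end{lemma}

\begin{proof}
Condition on all variables except $u=(\xi_{\tau,x_\alpha})_\alpha$ and $v=(\xi_{\tau,y_\beta})_\beta$, and write the function as $F(u,v)$. Call $(u,v)\in\{0,1\}^M\times\{0,1\}^M$ bad if $\|F(u,v)-\varphi\|\le\tau^{-p}$. We claim that if $u\ne u'$ and $v\ne v'$, then the four points of $\{u,u'\}\times\{v,v'\}$ are not all bad.

Otherwise $\Phi=F(u,v)-F(u',v)-F(u,v')+F(u',v')$ satisfies $\|\Phi\|\le4\tau^{-p}$. Changing one coordinate at a time, we get
\[
\Phi=\sum_{\alpha:\,u_\alpha\ne u'_\alpha}\ \sum_{\beta:\,v_\beta\ne v'_\beta}\pm\big(h^{(1)}_{\alpha\beta}-h^{(2)}_{\alpha\beta}\big).
\]
Here $h^{(i)}_{\alpha\beta}$ is the function of Lemma \ref{lem:mixed} for the medium $\fm_i$ and the bumps $w_{\tau,x_\alpha}$, $w_{\tau,y_\beta}$. Its base coefficient depends on $(\alpha,\beta)$ but not on $i$.

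Select the term for which $T_*=T_1(x_\alpha,y_\beta)$ is smallest, and write it as $\pm h$. By Lemma \ref{lem:mixed} and (V2), $h$ vanishes for $t\le2T_*-C/\tau$. By (V1), all other terms vanish for $t\le2T_*+\tau^{-1/2}/2$. Hence $|h|\le4\tau^{-p}$ up to that time. For $\zeta\ge\tau$ it follows that
\[
|\widehat h(\zeta)|\le4\tau^{-p}e^{-\zeta(2T_*-C/\tau)}+Ce^{-\zeta(2T_*+\tau^{-1/2}/2)} .
\]
Since $T_*\ge C^{-1}$, formula \eqref{eq:B} gives, for the selected term,
\[
|\mathcal B_1(\tau)-\mathcal B_2(\tau)|\le C\tau^m\big(\tau^{-p}+e^{-\sqrt\tau/2}\big)e^{-2\tau T_*}.
\]
On the other hand, $G_1\ge G_2\ge0$ on the product of the supports, so $G_1^2-G_2^2\ge(G_1-G_2)^2$ there. Each bump has integral at least $C^{-1}\tau^{-s-d}$. Thus (V2) gives
\[
\mathcal B_1(\tau)-\mathcal B_2(\tau)\ge C^{-1}\tau^{-2(s+d+n)}e^{-2\tau T_*}.
\]
These two bounds are incompatible for large $\tau$, which proves the claim.

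We finish with the counting argument of \cite{KST}. Let $Q=2^M$, let $n_u$ be the number of $v$ for which $(u,v)$ is bad, and let $e=\sum_un_u$. By the claim, $\sum_un_u(n_u-1)\le Q^2$. Hence $e^2/Q\le Q^2+e\le2Q^2$, and so $e/Q^2\le2Q^{-1/2}$.
\end{proof}

We now make this estimate uniform over the media. Put $K=20d(p+1)$. Fix $n,R\in\mathbb N$ and two interfaces from the countable family of Section \ref{sec:not}. Let $\mathcal K$ be the set of triples $(\fm_1,\fm_2,\varphi)$ in which $\fm_1,\fm_2\in\mathcal M_n$ are piecewise smooth with these interfaces, their piecewise $C^K$ norms are at most $R$, and $\|\varphi\|_{C^K[0,t_n]}\le R$. There are countably many such sets $\mathcal K$. Let $\mathcal K_\tau\subset\mathcal K$ consist of the triples whose pair of media is $(n,\tau)$-visible, and put
\[
\mathcal U_\tau(\mathcal K)=\Big\{\sigma\in\Sigma:\ \inf_{\mathcal K_\tau}\|F_\sigma-\varphi\|>\tau^{-p-1}\Big\}.
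\]
By (F1), this set is relatively open in $\Sigma$.

A bounded set of $C^K$ functions on a bounded smooth domain of dimension at most $d$ is covered by $\exp(C\delta^{-d/K})$ balls of radius $\delta$ in the uniform norm \cite{KT}. So $\mathcal K_\tau$ contains a $\tau^{-p-1}$-net with at most $\exp(C_{\mathcal K}\tau^{1/20})$ elements. If $\sigma\in\Sigma\setminus\mathcal U_\tau(\mathcal K)$, then by (F1) some element of the net has $\|F_\sigma-\varphi\|\le C\tau^{-p-1}\le\tau^{-p}$. For $\sigma_*$ as in Lemma \ref{lem:anti} we conclude that
\begin{equation}\label{eq:union}
\mathbb P\big(\sigma_*+\xi_\tau\notin\mathcal U_\tau(\mathcal K)\big)\le2^{1-M/2}\exp(C_{\mathcal K}\tau^{1/20}).
\end{equation}
The right side is summable in $\tau$, because $M=\lfloor\tau^{1/10}\rfloor$.

Let $\mathcal G_S$ be the set of $\sigma\in\Sigma$ that, for every $\mathcal K$, lie in $\mathcal U_\tau(\mathcal K)$ for infinitely many $\tau$. Define
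\[
\mathcal G=\bigcup_{S\in\mathbb N}\mathcal G_S .
\]
Since $\|\xi_\tau\|_{C^s}\le C/\tau$, estimate \eqref{eq:union} shows that $\bigcup_{\tau\ge\tau_0}\mathcal U_\tau(\mathcal K)$ is dense in the interior of $\Sigma$ for every $\tau_0$. Hence $\mathcal G$ is residual. Given $\sigma_0$, take $S$ so large that $\sigma_0+\xi\in\Sigma$ for all values of $\xi$. Apply \eqref{eq:union} conditionally on the levels other than $\tau$. The Borel--Cantelli lemma shows that, almost surely,
\begin{equation}\label{eq:as}
\sigma_0+\xi\in\mathcal U_\tau(\mathcal K)\quad\text{for every $\mathcal K$ and all }\tau\ge\tau_0(\xi,\mathcal K).
\end{equation}
In particular, $\sigma_0+\xi\in\mathcal G$ almost surely.

\subsection{Proof of statements (a)--(c) in Theorem \ref{thm:wall}}\label{sec:abc}

We first give two lemmas that produce visible pairs. Gradients in $x$ and $y$ are taken along $\partial D$.

\begin{lemma}\label{lem:points}
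Let $\delta\ge\tau^{-1/30}$. Suppose that $\|T_1\|_{C^2}\le C_0$ on the product of the $\delta$-neighborhoods of $x_0$ and $y_0$ in $\partial D$, and that $|\nabla_xT_1|,|\nabla_yT_1|\ge\delta$ at $(x_0,y_0)$. If $\tau$ is large in terms of $C_0$ and $D$, then there are points $x_\alpha,y_\beta\in X_\tau$ within $\delta/2$ of $x_0,y_0$ that satisfy (V1).
\end{lemma}

\begin{proof}
Put $h=\tau^{-1/2}$. Move from $x_0$ and $y_0$ along geodesics of $\partial D$ in the directions of the gradients, by the distances $\alpha h/|\nabla_xT_1|$ and $\beta Mh/|\nabla_yT_1|$. These distances are at most $M^2h/\delta\le\tau^{-4/15}$. Take the nearest points of $X_\tau$. By Taylor's formula,
\[
T_1(x_\alpha,y_\beta)=T_1(x_0,y_0)+(\alpha+\beta M)h+O(\tau^{-8/15}),
\]
and the error is $o(h)$.
\end{proof}

A chord is \emph{regular} if $L=T$ near its pair of endpoints and if it is not normal to $\partial D$ at either end. By the first variation formula, both gradients of $T$ are then nonzero.

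\begin{lemma}\label{lem:crit}
Let $\sigma\in\mathcal G$, and let $\fm_1,\fm_2$ be piecewise smooth and asymptotically isospectral. Let $\gamma$ be a regular chord of $\fm_1$ from $x_0$ to $y_0$.
\begin{enumerate}[(a)]
\item We have $T_2(x_0,y_0)\le T_1(x_0,y_0)$.
\item If the media are smooth and have the same $A$ and $b$, and $\gamma$ is the only shortest path between its ends, then $\int_\gamma(q_2-q_1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\in\mathcal G_S$. We first show that there is no $n$ for which the pair is $(n,\tau)$-visible for all large $\tau$. Suppose there is. Pull the interfaces back to the countable family, increasing $n$ if necessary. This changes neither the spectra nor the boundary values of $G_i$ and $T_i$. By (F2), the triple $(\fm_1,\fm_2,F_\sigma)$ belongs to some $\mathcal K$, and hence to $\mathcal K_\tau$ for all large $\tau$. Then $\sigma\notin\mathcal U_\tau(\mathcal K)$ for all large $\tau$, contrary to the definition of $\mathcal G_S$.

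In view of Lemma \ref{lem:points}, it now suffices to show the following. If (a) or (b) fails, then the inequalities in (V2) hold in a fixed neighborhood of $(x_0,y_0)$, for some $n$ and all large $\tau$.

If (a) fails, Lemmas \ref{lem:up} and \ref{lem:low} give $G_2\le G_1/2$ near $(x_0,y_0)$ for large $\tau$, uniformly in the Robin coefficient. Lemma \ref{lem:low} then gives (V2).

If (b) fails, we may assume by symmetry that $\phi=q_2-q_1$ has $\int_\gamma\phi>0$. For small $\epsilon>0$ consider
\[
\fm_3=\big(A,\,(1+\epsilon\phi)b,\,q_1/(1+\epsilon\phi)\big),
\]
whose metric is $(1+\epsilon\phi)g$. Its shortest paths $\gamma_\epsilon$ from $x_0$ to $y_0$ converge to $\gamma$ as $\epsilon\to0$, together with their $g$-lengths. Since
\[
T_3(x_0,y_0)\ge T_1(x_0,y_0)+\frac\epsilon2\int_{\gamma_\epsilon}\phi-O(\epsilon^2),
\]
we can fix $\epsilon$ with $T_3(x_0,y_0)>T_1(x_0,y_0)$. As before, $G_3\le G_1/2$ near $(x_0,y_0)$ for large $\tau$.

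Now $G_3(\cdot,\cdot\,;\tau)$ is also the Green function at $\tau$ of the medium $(A,b,q_1+\epsilon\tau^2\phi)$. The Green function of $(A,b,q_1+\theta\phi)$ is a convex function of $\theta$. Indeed, by Trotter's formula the semigroup, tested on nonnegative functions, is a limit of positive superpositions of exponentials in $\theta$. Comparing $\theta=0$, $1$ and $\epsilon\tau^2$, we get
\[
G_1-G_2\ge\frac{G_1-G_3}{\epsilon\tau^2}\ge\frac{G_1}{2\epsilon\tau^2}.
\]
Lemma \ref{lem:low} again gives (V2).
\end{proof}

\begin{proof}[Proof of statement (a)]
The wall is strictly convex, so shortest paths between boundary points are geodesics that are transversal to it. Fix $x\in\partial D$ and one of the media. By Sard's theorem, applied to the map from initial directions to exit points, almost every $y\in\partial D$ is not conjugate to $x$ along any geodesic. For almost every $y$ the function $T(x,\cdot)|_{\partial D}$ is also differentiable at $y$. Its gradient then determines the final velocity of any shortest path, so that path is unique. For such $y$, shortest paths with nearby ends have nearby initial velocities, and thus $L=T$ near $(x,y)$. The pairs joined by a geodesic normal to the wall at one end form a null set. So almost every pair is joined by a regular chord. Lemma \ref{lem:crit}(a), used in both orders, gives $T_1=T_2$ on $\partial D\times\partial D$.

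Assume that the first medium is simple, and put $\mathsf n_i=1/c_i$. We use the classical argument for conformal boundary rigidity \cite{MR,Cr}. Every geodesic $\gamma$ of $g_1$ between boundary points $x,y$ satisfies $\int_\gamma(1-\mathsf n_2/\mathsf n_1)\le T_1(x,y)-T_2(x,y)$. Integrating over all geodesics by Santal\'o's formula gives
\begin{equation}\label{eq:sant}
\int_D(\mathsf n_1-\mathsf n_2)\,\mathsf n_1^{d-1}\,dx\le C\|T_1-T_2\|_{C(\partial D\times\partial D)} .
\end{equation}
The right side is zero, and Weyl's law gives $\int\mathsf n_1^d=\int\mathsf n_2^d$. Hence
\[
\int_D\big(\mathsf n_2^d-\mathsf n_1^d-d\,\mathsf n_1^{d-1}(\mathsf n_2-\mathsf n_1)\big)\,dx\le0 .
\]
By strict convexity of $t\mapsto t^d$, we get $c_1=c_2$.

Thus $(A_2,b_2)=\vartheta^2(A_1,b_1)$, where $\vartheta=\sqrt{\rho_1/\rho_2}$ equals $1$ near the wall. Multiplication by $\vartheta$ transforms the second medium into $(A_1,b_1,\phi)$ with $\phi=\vartheta^{-1}\mathcal L_1\vartheta$, and leaves $\sigma$ unchanged. By Lemma \ref{lem:crit}(b) and continuity, $\phi$ integrates to zero over every maximal geodesic. On a simple manifold the geodesic X-ray transform is injective on smooth functions (Mukhometov's theorem; see \cite[Theorem 7.1]{DKSU}). So $\mathcal L_1\vartheta=0$, and $\vartheta=1$ by the maximum principle.
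\end{proof}

\begin{proof}[Proof of statements (b) and (c)]
The straight lines that are somewhere tangent or normal to $\partial D$ form a null set. Call the other lines good.

In (b), suppose that the convex hulls differ. We may assume that some point of $\Omega_2$ lies outside the convex hull of $\overline{\Omega_1}$. The lines that meet $\Omega_2$ and miss $\overline{\Omega_1}$ then form a nonempty open set. Take a good one, and a component $(x_0,y_0)$ of its intersection with $D$ that meets $\Omega_2$. Since $T_1(x,y)\ge|x-y|$ everywhere, this segment is a regular chord of the first medium. The metric $g_2$ dominates a smooth conformal metric which is at least the Euclidean one everywhere, and is strictly larger at a point of the segment. Hence $T_2(x_0,y_0)>|x_0-y_0|$, contrary to Lemma \ref{lem:crit}(a).

In (c), Lemma \ref{lem:crit}(b) applies to each component of the intersection of a good line with $D$. So $(q_2-q_1)\mathbf 1_D$ integrates to zero over almost every line, and its Fourier transform vanishes.
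\end{proof}

\subsection{Proof of statement (d) in Theorem \ref{thm:wall}}\label{sec:d}

\begin{proof}
The Neumann heat trace of $D_i$ is $|D_i|/(4\pi t)+|\partial D_i|/(8\sqrt{\pi t})+O(1)$ as $t\to0$ \cite{MS}. By \eqref{eq:gauss} and the first formula in \eqref{eq:Z}, a bounded Robin coefficient changes it by $O(1)$. So the two perimeters have a common value $\ell$.

Extend the given parametrizations to diffeomorphisms $\overline D\to\overline{D_i}$. Pull back the forms and the $L^2$ norms, and divide both by $\ell/(2\pi)$. This gives two smooth media on $D$ with the same Robin coefficient $\sigma$. Let $\gamma_i$ be the corresponding arclength parametrizations. Then $T_i(t,t')$ is the length distance in $\overline{D_i}$ between $\gamma_i(t)$ and $\gamma_i(t')$.

By Lemma \ref{lem:crit}(a), $T_2\le T_1$ at the ends of every chord of $D_1$ lying on a good line. Every open segment in $D_1$ with ends on the boundary is a limit of such chords: take good lines through points outside $\overline{D_1}$ that approach its two ends. So $T_2\le T_1$ at the ends of all these segments.

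Now take any shortest path in $\overline{D_1}$ between boundary points, and let $\epsilon>0$. We can cut it at finitely many boundary points so that each piece is either such a segment or has length at most $\epsilon$. For a short piece, $T_2$ between its ends is at most their distance along the boundary, which is at most $1+C\epsilon$ times the length of the piece. Summing and letting $\epsilon\to0$ gives $T_2\le T_1$ everywhere. By symmetry, $T_1=T_2$.

Let $t,t'$ be the ends of a chord of $D_1$. Every other boundary point $t''$ satisfies $T_1(t,t'')+T_1(t'',t')>T_1(t,t')$. The same then holds for $T_2$. So the shortest path in $\overline{D_2}$ touches the boundary only at its ends, and it is a segment. Hence
\[
r:=|\gamma_1(t)-\gamma_1(t')|=|\gamma_2(t)-\gamma_2(t')|
\]
near this pair of parameters, and $|\partial_tr|<1$ by transversality. If $\varkappa_i$ is the curvature of $\partial D_i$ with respect to the inner normal, then
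\[
\tfrac12\partial_t^2(r^2)=1-\varkappa_i(t)\,r\sqrt{1-(\partial_tr)^2},\qquad i=1,2 .
\]
Thus $\varkappa_1(t)=\varkappa_2(t)$. Ends of chords are dense in the boundary, so the curvatures agree everywhere and the domains are congruent.
\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

\begin{proof}
Fix $S$ as in \eqref{eq:as}. For small $\delta_*$ all the media considered are simple. Short segments between boundary points avoid $D_0$, so there is $r_0>0$ such that $T_1=T_2=|x-y|$ when $|x-y|\le 3r_0$. By compactness, after decreasing $\delta_*$, the following hold uniformly in the medium for boundary points with $|x-y|\ge r_0$. Lemma \ref{lem:low} applies with $L=T$. The $C^2$ norm of $T$ is bounded. The map $y\mapsto\nabla_xT(x,y)$ is injective with Jacobian bounded below, and likewise with $x$ and $y$ exchanged.

Let $\epsilon=\|T_1-T_2\|_{C(\partial D\times\partial D)}$, and suppose that $\epsilon>0$. After exchanging the media if necessary, $T_2-T_1\ge\epsilon/2$ on a product of two boundary balls of radius $\epsilon/C$, at distance at least $r_0$ from each other. In the product of the balls of half this radius, the proportion of points where $|\nabla_xT_1|<\delta$ or $|\nabla_yT_1|<\delta$ is at most $C(\delta/\epsilon)^{d-1}$. So there is a point of this smaller product at which Lemma \ref{lem:points} applies with $\delta=\epsilon/C'$, provided that $\tau\ge C''\epsilon^{-30}$.

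For such $\tau$, with $C''$ large, Lemmas \ref{lem:up} and \ref{lem:low} give
\[
G_2\le C\tau^{2d+2}e^{-\tau\epsilon/2}e^{-\tau T_1}\le G_1/2
\]
on the larger product. Hence the pair is $(n,\tau)$-visible for all $\tau\ge C''\epsilon^{-30}$, with $n$ independent of the pair and of $R$. This $n$ fixes $p$ and $K$ as in Section \ref{sec:G}.

For a given $R$, all the triples $(\fm_1,\fm_2,0)$ lie in a single set $\mathcal K$. Let $\sigma=\sigma_0+\xi$ satisfy \eqref{eq:as}, and take the least dyadic $\tau\ge\max(\tau_0,C''\epsilon^{-30})$. Since $\epsilon$ is bounded, we obtain
\[
\|F_\sigma\|>\tau^{-p-1}\ge C^{-1}\epsilon^{30(p+1)},
\]
where $C$ now depends also on $\sigma$ and $R$. On the other hand, \eqref{eq:E} gives
\[
\|F_\sigma\|\le C\max_{j\le N}|\lambda_j^{(1)}-\lambda_j^{(2)}|+C\sum_{j>N}j^{-m/d},
\]
and the last sum is $O(N^{-2/d})$. Finally, both media are simple, so we may add \eqref{eq:sant} to its counterpart with the indices exchanged. This gives $\|c_1-c_2\|^2_{L^2(D)}\le C\epsilon$, also when $\epsilon=0$. The theorem follows with $\kappa=1/(60(p+1))$.
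\end{proof}

\end{document}
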